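\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\h}{\mathtt{h}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\vn}{\varoast}
\newcommand{\cn}{\boxast}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\msu}{\mathsf{u}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\mz}{\mathsf{z}}
\newcommand{\Us}{U_{\mathrm{s}}}
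\newcommand{\Uc}{U_{\mathrm{c}}}
\newcommand{\Ts}{\mathsf{T}_{\mathrm{s}}}
\newcommand{\Tc}{\mathsf{T}_{\mathrm{c}}}
\newcommand{\Tp}{\mathsf{T}_{+}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{A Telescoping Proof of Threshold Saturation for Spatially-Coupled LDPC and LDGM Codes\\ on BMS Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar, Young, Macris, and Pfister proved threshold saturation for spatially-coupled irregular low-density parity-check (LDPC) and low-density generator-matrix (LDGM) codes on binary memoryless symmetric (BMS) channels.
Their argument expands a potential functional of the whole chain to second order.

This paper gives a shorter proof that treats both code families at once.
Two first-order inequalities are added at each position of a monotone profile, and the sum telescopes.
Achievability then needs no coupled potential, no shift estimate, and no second derivative.
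The sufficient coupling width also improves, to the average variable degree divided by twice the energy gap.
A short proof of the converse for LDPC codes is included, and its stability hypothesis is removed.
\end{abstract}

\section{Introduction}

Spatially-coupled codes go back to the LDPC convolutional codes of \cite{FZ}.
When terminated, these have much better belief-propagation (BP) thresholds than the block codes from which they are built \cite{LSCZ}.
Kudekar, Richardson, and Urbanke explained the gain as \emph{threshold saturation} and proved it for regular ensembles, first on the erasure channel \cite{KRU11} and then on BMS channels \cite{KRU13}.

Yedla, Jian, Nguyen, and Pfister found a proof by potential functions for scalar recursions \cite{YJNP12,YJNP14}.
Kumar, Young, Macris, and Pfister \cite{KYMP} carried it over to the measure-valued density evolution (DE) of irregular LDPC and LDGM ensembles.
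That proof builds a potential for the entire chain, computes its gradient and Hessian, estimates its change under a spatial shift, bounds the Hessian along the shift, and applies Taylor's theorem.
For LDGM codes it needs a second coupled potential with boundary corrections, and a second shift estimate.
As far as we know, this has remained the simplest method for BMS channels.
It is also the basis of the recent extensions to nonbinary codes \cite{LH} and to MacKay--Neal codes \cite{KasaiBMS}.

Here the three main theorems of \cite{KYMP} are proved by a shorter route.
In the following summary, $w$ is the coupling width, $L'(1)$ is the average variable degree, $\Delta E$ is the energy gap, and $\h^*$ is the potential threshold.
The precise statements are Theorem~\ref{thm:main}, Corollary~\ref{cor:ldpc}, and Theorem~\ref{thm:converse}.

\begin{theorem*}
Take an LDPC or LDGM ensemble and a BMS channel with $\Delta E>0$.
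If $w>L'(1)/(2\Delta E)$, then every fixed point of coupled DE, at every chain length, is elementwise at least as good as the minimal fixed point of the single system.
For LDPC codes this gives perfect decoding at every channel entropy $\h<\h^*$.
\end{theorem*}

\begin{theorem*}
For LDPC codes with $\h>\h^*$ and $w$ fixed, coupled DE fails to reach perfect decoding on all sufficiently long chains.
\end{theorem*}

The first proof has two steps.
The chain is compared with a half-line, on which DE has a monotone fixed point (Lemma~\ref{lem:profile}).
Along that fixed point, one explicit local quantity runs from the potential of the left end to the potential of the right end, and it can rise by only $O(1/w)$ in total (Lemma~\ref{lem:key}).
No result of \cite{KYMP} is assumed.
The outside inputs are the textbook facts on symmetric measures stated in Section~\ref{sec:prelim}.

Several ideas are borrowed.
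One-sided comparison systems appear in \cite{KRU11,YJNP12,KYMP}, and the use of the minimal fixed point as boundary value is from \cite{KYMP}.
The form \eqref{eq:U} of the potential follows \cite{YJNP12}.
Reading off a potential difference by integrating along a monotone fixed point is the \emph{spatial integration} of Kudekar, Richardson, and Urbanke \cite{KRU15}, who treat continuous and discrete systems with scalar messages.
The closest recent statement is Kasai's endpoint identity \cite[Sec.~3.1]{KasaiBEC}, for finite-dimensional messages on a spatial continuum.
There the discrete system is recovered by a separate approximation argument, which assumes contraction near perfect decoding and gives no closed-form width.
For BMS channels, a related continuum calculation gives a formula for the speed of the decoding wave \cite{EM}.
Our contribution is the quantity \eqref{eq:E}, with which spatial integration becomes a single cancellation, directly for measures and at finite $w$.

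\section{Preliminaries}
\label{sec:prelim}

\subsection{Symmetric Measures and Degradation}

Let $\X$ be the set of probability measures $\mx$ on $[-\infty,\infty]$ that are \emph{symmetric}: $\mx(-A)=\int_A e^{-\alpha}\mx(d\alpha)$ for Borel $A\subseteq[0,\infty]$.
A BMS channel is identified with its log-likelihood-ratio distribution $\mc\in\X$.
Put $\tau(\alpha)=\tanh(\alpha/2)$.
For independent $\alpha\sim\mx$ and $\alpha'\sim\my$, the law of $\alpha+\alpha'$ is written $\mx\vn\my$, and the law of $\tau^{-1}(\tau(\alpha)\tau(\alpha'))$ is written $\mx\cn\my$.
Both operations are commutative and associative, and they extend bilinearly to the linear span of $\X$.
Their identities are the point masses $\Delta_0$ and $\Delta_\infty$, respectively, and $\Delta_\infty\vn\mx=\Delta_\infty$.
For a polynomial $p(t)=\sum_n p_nt^n$ we set $p^{\vn}(\mx)=\sum_n p_n\mx^{\vn n}$, and likewise for $\cn$.

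We write $\mx\preceq\mx'$, and call $\mx'$ \emph{degraded} with respect to $\mx$, if $\int\phi(|\tau|)\,d\mx\le\int\phi(|\tau|)\,d\mx'$ for every concave non-increasing $\phi\colon[0,1]\to\mathbb{R}$.
Monotonicity of measures always refers to this order, and sequences of measures are compared elementwise.
For $k\ge1$, define the linear functionals
\[
 M_k(\mx)=\int\tau^{2k}\,d\mx,\qquad D_k(\mx)=\int(1-\tau^{2k})\,d\mx .
\]
On $\X$, the definitions show that $M_k(\mx\cn\my)=M_k(\mx)M_k(\my)$ and that $D_k=1-M_k$ is non-decreasing with values in $[0,1]$.
Each $D_k$ equals $0$ only at $\Delta_\infty$ and equals $1$ only at $\Delta_0$.

\begin{proposition}
\label{prop:standard}
The following standard facts hold.
\begin{enumerate}[i)]
\item Convex combinations, $\vn$, and $\cn$ preserve $\X$ and the order. Every $\mx\in\X$ satisfies $\Delta_\infty\preceq\mx\preceq\Delta_0$.
\item In the weak topology, $\X$ is compact, the order is closed, and $\vn$, $\cn$, $M_k$ are continuous. The numbers $M_k(\mx)$ determine $\mx$, and monotone sequences converge.
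\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For i), see \cite[Sec.~4.1, in particular Theorem~4.29 and Lemma~4.80]{RU}.
Part ii) is verified in Appendix~\ref{app:topology}.
\end{IEEEproof}

\subsection{Entropy Functional}

The entropy functional is $\Ent(\mx)=\int\log_2(1+e^{-\alpha})\,\mx(d\alpha)$.
On $\X$ it obeys the duality rule \cite[Lemma~4.41]{RU} and the series expansion \cite[Lemma~3]{Mon}:
\begin{equation}
\label{eq:textbook}
 \Ent(\mx\vn\my)+\Ent(\mx\cn\my)=\Ent(\mx)+\Ent(\my),\qquad
 \Ent(\mx)=\sum_{k\ge1}\gamma_kD_k(\mx),
\end{equation}
where the weights $\gamma_k=1/(2k(2k-1)\ln2)$ sum to $1$.
Substituting the series into the duality rule gives
\begin{equation}
\label{eq:pairing}
 \ip{\mx}{\my}\triangleq\Ent(\mx\vn\my)=\sum_{k\ge1}\gamma_kD_k(\mx)D_k(\my).
\end{equation}
This identity extends bilinearly to the span of $\X$.
Comparing term by term, we get
\begin{equation}
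\label{eq:order}
 0\le\ip{\mz}{\mx'-\mx}\le\ip{\mz'}{\mx'-\mx}\le\Ent(\mx'-\mx)
 \qquad\text{if $\mx\preceq\mx'$ and $\mz\preceq\mz'$.}
\end{equation}
Both series converge uniformly, so $\Ent$ and the pairing are continuous on $\X$.

\subsection{Bhattacharyya Functional}

Only the converse uses the functional $\B(\mx)=\int e^{-\alpha/2}\mx(d\alpha)$, which is multiplicative under $\vn$.
By symmetry and the binomial series,
\begin{equation}
\label{eq:B}
 \B(\mx)=\int\sqrt{1-\tau^2}\,d\mx=\sum_{k\ge1}\beta_kD_k(\mx),\qquad\text{with }\beta_k>0,\quad\sum_{k\ge1}\beta_k=1 .
\end{equation}
Thus $\B$ is continuous and strictly increasing on $\X$, and it vanishes only at $\Delta_\infty$.

\section{Low-Density Parity-Check and Generator-Matrix Ensembles}

\subsection{Single System}

Let the polynomials $L,R$ be the node-perspective degree distributions, and let $\lambda=L'/L'(1)$ and $\rho=R'/R'(1)$.
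As in \cite{KYMP}, the variable nodes of an LDPC ensemble have degree at least two.
Given a channel $\mc$, put $(\mc_1,\mc_2)=(\mc,\Delta_\infty)$ for LDPC codes and $(\mc_1,\mc_2)=(\Delta_0,\mc)$ for LDGM codes.
In both cases one round of DE is $\Ts=f\circ g$, where
\[
 f(\my)=\mc_1\vn\lambda^{\vn}(\my),\qquad g(\mx)=\mc_2\cn\rho^{\cn}(\mx).
\]
These maps are continuous, and non-decreasing in both the argument and the channel.
Moreover,
\begin{equation}
\label{eq:Dg}
 D_k(g(\mx))=1-M_k(\mc_2)\,\rho(M_k(\mx)).
\end{equation}
The iterates of $\Ts$ from $\Delta_\infty$ increase to the \emph{minimal fixed point}, which we call $\mb$.

\begin{definition}
The \emph{potential functional} is
\begin{equation}
\label{eq:U}
 \Us(\mx)=\Us(\mx;\mc)=L'(1)\big[\ip{\mx}{g(\mx)}-G(\mx)-F(g(\mx))\big],
\end{equation}
where
\[
 F(\my)=\frac{\Ent(\mc_1\vn L^{\vn}(\my))}{L'(1)},\qquad
 G(\mx)=\Ent(\mx)-\frac{\Ent(\mc_2\cn R^{\cn}(\mx))-\Ent(\mc_2)}{R'(1)} .
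\]
Let $\V(\mc)$ be the set of measures whose iterates under $\Ts$ converge to $\mb$.
With $\inf\emptyset=\infty$, the \emph{energy gap} is
\[
 \Delta E(\mc)=\inf_{\mx\in\X\setminus\V(\mc)}\Us(\mx)-\Us(\mb).
\]
\end{definition}

Replacing $\ip{\mx}{g(\mx)}$ by $\Ent(\mx)+\Ent(g(\mx))-\Ent(\mx\cn g(\mx))$ turns \eqref{eq:U} into the LDPC and LDGM potentials exactly as they are written in \cite{KYMP}.
For LDPC codes we have $\mb=\Delta_\infty$, $\Us(\mb)=0$, and
\begin{equation}
\label{eq:channel}
 \Us(\mx;\mc')-\Us(\mx;\mc)=\ip{\mc-\mc'}{L^{\vn}(g(\mx))}.
\end{equation}

\begin{definition}
A \emph{channel family} is a non-decreasing map $\h\mapsto\mc(\h)$ from $[0,1]$ to $\X$ with $\Ent(\mc(\h))=\h$.
The \emph{potential threshold} of an LDPC ensemble on this family is $\h^*=\sup\{\h:\Delta E(\mc(\h))>0\}$.
\end{definition}

The functionals $F$ and $G$ are primitives of $f$ and $g$.
Precisely, let $\mx_t\in\X$, $0\le t\le1$, be a polynomial in $t$ with coefficients in the span of $\X$, and let $\dot\mx_t$ be its derivative.
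Then
\begin{equation}
\label{eq:primitive}
 \frac{d}{dt}F(\mx_t)=\ip{f(\mx_t)}{\dot\mx_t},\qquad
 \frac{d}{dt}G(\mx_t)=\ip{\dot\mx_t}{g(\mx_t)} .
\end{equation}
The first formula is the product rule for $\vn$.
For the second, differentiate
$G(\mx)=\text{const}+\sum_k\gamma_k\big[D_k(\mx)+M_k(\mc_2)R(M_k(\mx))/R'(1)\big]$
term by term and use \eqref{eq:Dg}.

\begin{lemma}
\label{lem:increments}
If $\mx\preceq\mx'$, then
\[
 F(\mx')-F(\mx)\ge\ip{f(\mx)}{\mx'-\mx},\qquad
 G(\mx')-G(\mx)\ge\tfrac12\ip{\mx'-\mx}{g(\mx)+g(\mx')}.
\]
\end{lemma}
\begin{IEEEproof}
Integrate \eqref{eq:primitive} along $\mx_t=\mx+t(\mx'-\mx)$.
Since $f(\mx_t)\succeq f(\mx)$, the first integrand is smallest at $t=0$, by \eqref{eq:order}.
The second is concave in $t$ by \eqref{eq:pairing} and \eqref{eq:Dg}, because $\rho$ is convex on $[0,1]$ and $D_k(\mx'-\mx)\ge0$.
Its integral is therefore at least the mean of its two end values.
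\end{IEEEproof}

\subsection{Coupled System}

Fix a coupling width $w\ge1$ and a chain with $2N$ variable positions.
For $\underline{\mx}=(\mx_i)_{i\in\mathbb{Z}}\in\X^{\mathbb{Z}}$, one round of coupled DE is
\begin{equation}
\label{eq:coupled}
 \mv_i=g(\mx_i),\quad
 \my_i=\frac1w\sum_{j=0}^{w-1}\mv_{i+j},\quad
 \msu_i=\begin{cases}f(\my_i),&1\le i\le2N,\\ \Delta_\infty,&\text{otherwise,}\end{cases}\quad
 \Tc(\underline{\mx})_i=\frac1w\sum_{j=0}^{w-1}\msu_{i-j}.
\end{equation}
The map $\Tc$ reads only the positions $1,\dots,N_w$, where $N_w=2N+w-1$, and it returns $\Delta_\infty$ at all others.
On those positions it is the DE of the $(\lambda,\rho,N,w)$ ensembles of \cite{KYMP}.
Since $\Tc$ is monotone and continuous, its iterates from the constant sequence $\underline{\Delta_0}$ decrease to its greatest fixed point.

\begin{definition}
The \emph{half-line system} $\Tp$ is given by \eqref{eq:coupled} with the third rule replaced by
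\[
 \msu_i=f(\my_i)\ \text{ for }i\ge1,\qquad \msu_i=\mb\ \text{ for }i\le0 .
\]
\end{definition}

\begin{lemma}
\label{lem:profile}
The half-line system has a fixed point $\underline{\mx}$ that equals $\mb$ for $i\le0$, is non-decreasing in $i$, and satisfies $\underline{\mx}\succeq\underline{\mz}$ for every fixed point $\underline{\mz}$ of $\Tc$.
Its limit $\ma=\lim_{i\to\infty}\mx_i$ is a fixed point of $\Ts$.
\end{lemma}
\begin{IEEEproof}
Consider the sequences $\underline{\mx}$ that are non-decreasing in $i$, lie above $\mb$, and lie above every fixed point $\underline{\mz}$ of $\Tc$.
For such a sequence, $f(\my_i)$ is non-decreasing in $i$ and lies above $f(g(\mb))=\mb$, so the same is true of $\msu_i$.
Also, $\msu_i$ lies above the corresponding term of \eqref{eq:coupled} for $\underline{\mz}$.
This follows from monotonicity when $1\le i\le2N$, and otherwise that term is $\Delta_\infty$.
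Hence $\Tp$ preserves this class of sequences.

The class contains $\underline{\Delta_0}$, whose iterates under the monotone map $\Tp$ decrease to a fixed point $\underline{\mx}$ in the class.
For $i\le0$, the entry $\mx_i$ is an average of copies of $\mb$.
Letting $i\to\infty$ in $\mx_i=\Tp(\underline{\mx})_i$ gives $\ma=f(g(\ma))$.
\end{IEEEproof}

\section{Threshold Saturation for LDPC and LDGM Ensembles}

\subsection{Achievability of Threshold Saturation}

The next lemma bounds the potential difference between the two ends of the half-line profile.
Put
\[
 \kappa=L'(1)\,(1-\rho(0))\le L'(1).
\]

\begin{lemma}
\label{lem:key}
The limit $\ma$ in Lemma~\ref{lem:profile} satisfies $\Us(\ma)-\Us(\mb)\le\kappa/(2w)$.
\end{lemma}
\begin{IEEEproof}
Let $\mx_i,\mv_i,\my_i,\msu_i$ be the messages of the half-line fixed point.
All four sequences are non-decreasing, and $\msu_i\preceq f(\my_i)$ for every $i$.
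Define
\begin{equation}
\label{eq:E}
 E_i=\frac1w\sum_{j=i-w+1}^{i}\ip{\msu_j}{\mv_{j+w}}-G(\mx_i)-F(\my_{i+1}).
\end{equation}
By \eqref{eq:U}, $L'(1)E_i$ equals $\Us(\mb)$ at $i=-w$ and tends to $\Us(\ma)$ as $i\to\infty$.

Sliding each window by one position gives $w(\my_{i+1}-\my_i)=\mv_{i+w}-\mv_i$ and $w(\mx_i-\mx_{i-1})=\msu_i-\msu_{i-w}$.
So Lemma~\ref{lem:increments} and \eqref{eq:order} yield
\begin{align*}
 w\,[F(\my_{i+1})-F(\my_i)]
 &\ge\ip{f(\my_i)}{\mv_{i+w}-\mv_i}\\
 &\ge\ip{\msu_i}{\mv_{i+w}}-\ip{\msu_i}{\mv_i},\\[3pt]
 w\,[G(\mx_i)-G(\mx_{i-1})]
 &\ge\ip{\msu_i-\msu_{i-w}}{\mv_i-\tfrac12(\mv_i-\mv_{i-1})}\\
 &\ge\ip{\msu_i}{\mv_i}-\ip{\msu_{i-w}}{\mv_i}-\tfrac12\Ent(\mv_i-\mv_{i-1}).
\end{align*}
When the two bounds are added, $\ip{\msu_i}{\mv_i}$ cancels.
The two remaining pairings are the terms that enter and leave the sum in \eqref{eq:E}.
Thus
\[
 E_i-E_{i-1}\le\frac{\Ent(\mv_i)-\Ent(\mv_{i-1})}{2w}.
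\]
Summing over $i>-w$ gives $\Us(\ma)-\Us(\mb)\le L'(1)\,[\Ent(g(\ma))-\Ent(g(\mb))]/(2w)$.
By \eqref{eq:Dg}, the bracket is at most $1-\rho(0)$.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
Take an LDPC or LDGM ensemble and a BMS channel $\mc$ with $\Delta E(\mc)>0$.
If $w>\kappa/(2\Delta E(\mc))$, then for every $N$, every fixed point $\underline{\mz}$ of $\Tc$ satisfies $\mz_i\preceq\mb$ for all $i$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:key}, $\Us(\ma)-\Us(\mb)<\Delta E(\mc)$, so $\ma\in\V(\mc)$.
Since $\ma$ is a fixed point of $\Ts$, it equals $\mb$.
Lemma~\ref{lem:profile} now gives $\mz_i\preceq\mx_i\preceq\ma=\mb$.
\end{IEEEproof}

\begin{corollary}
\label{cor:ldpc}
Take an LDPC ensemble, a channel family, and $\h<\h^*$.
Then $\Delta E(\mc(\h))>0$.
For every $N$ and every $w>\kappa/(2\Delta E(\mc(\h)))$, coupled DE on $\mc(\h)$ has $\underline{\Delta_\infty}$ as its unique fixed point.
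\end{corollary}
\begin{IEEEproof}
Choose $\h'>\h$ with $\Delta E(\mc(\h'))>0$.
Monotonicity in the channel gives $\V(\mc(\h'))\subseteq\V(\mc(\h))$, and \eqref{eq:channel} gives $\Us(\cdot\,;\mc(\h))\ge\Us(\cdot\,;\mc(\h'))$.
Hence $\Delta E(\mc(\h))\ge\Delta E(\mc(\h'))>0$.
Apply Theorem~\ref{thm:main} with $\mb=\Delta_\infty$.
\end{IEEEproof}

\begin{remark}
Theorems 44 and 61 of \cite{KYMP} reach these conclusions for $w>K_{\lambda,\rho}/(2\Delta E)$, where
\[
 K_{\lambda,\rho}=L'(1)\big(2\rho''(1)+\rho'(1)+2\lambda'(1)\rho'(1)^2\big).
\]
Since $1-\rho(0)\le\rho'(1)$, we always have $\kappa\le K_{\lambda,\rho}$, so both theorems follow.
For the $(3,6)$-regular LDPC ensemble, $K_{\lambda,\rho}=435$ and $\kappa=3$.
\end{remark}

\subsection{Converse to Threshold Saturation}

This subsection concerns LDPC ensembles with $\h^*<1$.
Then $\rho$ is not constant, since otherwise $g\equiv\Delta_\infty$ and $\Delta E\equiv\infty$.
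Put $\theta=\lambda'(0)\rho'(1)$.

As in \cite{KYMP}, we first find a measure of negative potential and then use the coupled potential.
The stable case of Lemma~\ref{lem:negative} and the descent direction in Theorem~\ref{thm:converse} follow that paper.
We apply the descent to a minimizer of the coupled potential itself, which avoids tracking the potential along DE.

\begin{lemma}
\label{lem:negative}
If $\h>\h^*$, then $\Us(\mz;\mc(\h))<0$ for some $\mz\in\X$.
\end{lemma}
\begin{IEEEproof}
Choose $\h'\in(\h^*,\h)$, and write $\mc=\mc(\h)$ and $\mc'=\mc(\h')$.
Then $\Delta E(\mc')\le0$.
Also $D_k(\mc)\ge D_k(\mc')$ for all $k$, with strict inequality for some $k$.

Suppose first that $\theta\B(\mc')<1$.
By \eqref{eq:B} and \eqref{eq:Dg}, $\B(g(\mx))\le\rho'(1)\B(\mx)$.
So on the channel $\mc'$,
\[
 \B(\Ts(\mx))\le\B(\mc')\,\lambda\big(\rho'(1)\B(\mx)\big).
\]
As a function of $\B(\mx)$, the right side vanishes at $0$ and has slope $\theta\B(\mc')<1$ there.
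Hence $\V(\mc')\supseteq\{\B<\varepsilon\}$ for some $\varepsilon\in(0,1)$.
A minimizer $\mz$ of $\Us(\cdot\,;\mc')$ on the compact set $\{\B\ge\varepsilon\}$ therefore has $\Us(\mz;\mc')\le\Delta E(\mc')\le0$.
Since $\mz\ne\Delta_\infty$ and $\rho$ is not constant, $\B(L^{\vn}(g(\mz)))=L(\B(g(\mz)))>0$.
Thus $D_k(L^{\vn}(g(\mz)))>0$ for all $k$, and \eqref{eq:channel} gives $\Us(\mz;\mc)<\Us(\mz;\mc')\le0$.

If instead $\theta\B(\mc')\ge1$, then $\theta\B(\mc)>1$, and Appendix~\ref{app:unstable} applies.
\end{IEEEproof}

\begin{theorem}
\label{thm:converse}
Take an LDPC ensemble, a channel family, a width $w$, and $\h>\h^*$.
For all sufficiently large $N$, coupled DE on $\mc(\h)$ started from $\underline{\Delta_0}$ converges to a fixed point other than $\underline{\Delta_\infty}$.
\end{theorem}
\begin{IEEEproof}
The limit is the greatest fixed point, so it suffices to find any fixed point other than $\underline{\Delta_\infty}$.
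By monotonicity in the channel we may assume $\h<1$.
Take $\mz$ from Lemma~\ref{lem:negative}.
Mixing in a little of $\Delta_\infty$ keeps $\Us(\mz)<0$ and makes $\eta=\max\{\h,\Ent(\mz)\}$ less than $1$.
With the notation of \eqref{eq:coupled}, let $\underline{\mx}$ minimize
\[
 \Uc(\underline{\mx})=L'(1)\bigg[\sum_{i=1}^{N_w}\big(\ip{\mx_i}{\mv_i}-G(\mx_i)\big)-\sum_{i=1}^{2N}F(\my_i)\bigg]
\]
over the compact convex set $\mathcal{K}=\{\underline{\mx}\in\X^{N_w}:\Ent(\mx_i)\le\eta\text{ for all }i\}$.
As $N\to\infty$ we have $\Uc(\mz,\dots,\mz)=2N\Us(\mz)+O(1)$, while $\Uc(\underline{\Delta_\infty})=0$.
So $\underline{\mx}\ne\underline{\Delta_\infty}$ for large $N$.

It remains to show that $\underline{\md}=\Tc(\underline{\mx})-\underline{\mx}$ is zero.
By \eqref{eq:pairing}, $\Ent(f(\cdot))\le\h$, so $\underline{\mx}+t\underline{\md}\in\mathcal{K}$ for $0\le t\le1$.
Differentiate along this segment at $t=0$.
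By \eqref{eq:Dg}, $D_k(\dot\mv_i)=\rho'(M_k(\mx_i))D_k(\md_i)$.
Using \eqref{eq:primitive} and $\ip{\Delta_\infty}{\cdot}=0$, we find
\[
 0\le\frac{\dot U_{\mathrm{c}}}{L'(1)}
 =\sum_{i=1}^{N_w}\ip{\mx_i}{\dot\mv_i}-\sum_{i=1}^{2N}\ip{\msu_i}{\dot\my_i}
 =-\sum_{i=1}^{N_w}\ip{\md_i}{\dot\mv_i}
 =-\sum_{i=1}^{N_w}\sum_{k\ge1}\gamma_k\,\rho'(M_k(\mx_i))\,D_k(\md_i)^2 .
\]
Since $\eta<1$, no $\mx_i$ equals $\Delta_0$, so every $\rho'(M_k(\mx_i))$ is positive.
Hence all $D_k(\md_i)$ vanish, and $\underline{\md}=0$.
\end{IEEEproof}

\begin{remark}
Theorem 47 of \cite{KYMP} is Theorem~\ref{thm:converse} with the added hypothesis $\h^*<\h^{\mathrm{stab}}\triangleq\sup\{\h:\theta\B(\mc(\h))<1\}$.
Under that hypothesis one can take $\h'<\h^{\mathrm{stab}}$ in Lemma~\ref{lem:negative}, and Appendix~\ref{app:unstable} is not needed.
The unrestricted lemma was conjectured in \cite[Remark~31]{KYMP}.
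\end{remark}

\begin{remark}
By Corollary~\ref{cor:ldpc} and Theorem~\ref{thm:converse}, the coupled BP threshold tends to $\h^*$ when $N\to\infty$ and then $w\to\infty$.
The informal statement in the introduction of \cite{KYMP} has the maximum a posteriori threshold in place of $\h^*$.
The two thresholds are identified in \cite[Remark~33]{KYMP}, for restricted degree distributions, by combining this limit with interpolation results such as \cite{Mon,GMU}.
That step does not depend on how the limit is proved.
\end{remark}

\section{Conclusions}

Threshold saturation on BMS channels follows from a comparison with the half-line and one telescoping inequality.
The argument rests on three properties: the node updates are monotone, they have primitives for the entropy pairing, and that pairing is non-negative on ordered differences.
Convexity of $\rho$ serves only to gain a factor of two in the width.
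Because no derivative of the node updates has to be bounded, the constant in the width depends on the degrees only through $L'(1)$ and $\rho(0)$.

\appendices

\section{Proof of Proposition~\ref{prop:standard}(ii)}
\label{app:topology}

Symmetry says that, given $|\tau|=s$, we have $\tau=\pm s$ with probabilities $(1\pm s)/2$.
So $\X$ is a continuous image of the compact space of probability laws on $[0,1]$.
Each $M_k$ integrates a continuous function.
By the Weierstrass theorem the $M_k(\mx)$ determine the law of $\tau^2$, and hence $\mx$.
A monotone sequence has convergent moments, so it has only one limit point.

Both operations push a product measure forward by a map that is continuous on $(-\infty,\infty]^2$.
This open set has full measure, so the continuous mapping theorem applies.
Finally, every concave non-increasing function on $[0,1]$ is an increasing limit of continuous ones.
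The order is thus defined by continuous test functions, and it is closed.

\section{Negativity of the Potential Functional Beyond the Stability Threshold}
\label{app:unstable}

We show that the LDPC potential $\Us(\cdot\,;\mc)$ takes a negative value whenever $\theta\B(\mc)>1$.
The expansion at $\Delta_\infty$ below is the one used in \cite[Appendix~VI]{KYMP} for erasure and Gaussian channels.
The new point is the two-term test measure, which works for every channel.

For $\mz\in\X$, put $\mx_t=(1-t)\Delta_\infty+t\mz$.
Multiples of $\Delta_\infty$ form an ideal for $\vn$, and the pairing vanishes on them.
Modulo such multiples, we have the polynomial expansions
\[
 \mx_t\equiv t\mz,\qquad g(\mx_t)\equiv t\rho'(1)\mz+O(t^2),\qquad \Ts(\mx_t)\equiv t\theta\,\mc\vn\mz+O(t^2).
\]
By \eqref{eq:primitive},
\[
 \frac{d}{dt}\Us(\mx_t)=L'(1)\,\ip{\mx_t-\Ts(\mx_t)}{\tfrac{d}{dt}g(\mx_t)}
 =L'(1)\rho'(1)\,t\,\ip{\mz-\theta\,\mc\vn\mz}{\mz}+O(t^2).
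\]
Since $\Us(\mx_0)=0$, it suffices to make the last pairing negative.
Let $s_n=\theta^n\Ent(\mc^{\vn n})$ and take $\mz=(\mc^{\vn n}+\theta\,\mc^{\vn(n+1)})/(1+\theta)$.
The identity $(1+r)^2(1-r)=1+r-r^2-r^3$ gives
\[
 \theta^{2n}(1+\theta)^2\,\ip{\mz-\theta\,\mc\vn\mz}{\mz}=(s_{2n}+s_{2n+1})-(s_{2n+2}+s_{2n+3}).
\]
This is negative for some $n$, provided that $s_n\to\infty$.

The growth of $s_n$ follows from the usual Cram\'er--Chernoff change of measure.
By symmetry, $e^{-\alpha/2}\mc(d\alpha)/\B(\mc)$ is an even probability law on $\mathbb{R}$ with a finite first moment.
Let $S_n$ be a sum of $n$ independent samples from it.
Since $e^{\alpha/2}\log_2(1+e^{-\alpha})\ge e^{-|\alpha|/2}$ for all real $\alpha$, the law of large numbers gives
\[
 s_n=(\theta\B(\mc))^n\,\mathbb{E}\big[e^{S_n/2}\log_2(1+e^{-S_n})\big]
 \ge(\theta\B(\mc))^n\,\mathbb{E}\big[e^{-|S_n|/2}\big]
 =(\theta\B(\mc))^ne^{-o(n)}\longrightarrow\infty .
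\]

\end{document}
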